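\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainquestion}{Main Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\Po}{\mathcal P}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\tp}{{\mathsf T}}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[Complex symmetry on the Fock space of $\C^N$]
{Complex Symmetric Weighted Composition Operators on the Fock Space in Every Dimension}
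\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which bounded injective weighted composition operators on the Fock
space of $\C^N$ are complex symmetric with respect to some conjugation. This
extends a theorem of Sang and Zhao for $N=1$. If the unimodular eigenvalues of the
symbol are nonresonant, the answer is a system of matrix equations, and the
conjugation can be taken to have a Gaussian kernel. In the resonant case both
conclusions can fail, and we give the criterion that replaces them. We also find
all compact complex symmetric composition operators, injective or not. The main
tool is a rigidity theorem for unitary equivalence.
\end{abstract}

\maketitle

\section{Introduction}

The Fock space $\F_N$ consists of the entire functions $f$ on $\C^N$ with
\[
\|f\|^2=\pi^{-N}\int_{\C^N}|f(z)|^2e^{-|z|^2}\,dz<\infty,
\]
where $dz$ is Lebesgue measure. The spaces defined by $e^{-\alpha|z|^2}$ differ
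from this one by a dilation and need no separate treatment. An entire function
$\Psi\not\equiv0$ and an entire map $\Phi:\C^N\to\C^N$ induce the weighted
composition operator
\[
W_{\Psi,\Phi}f=\Psi\cdot(f\circ\Phi).
\]
We write $C_\Phi$ when $\Psi=1$. By a result of Tien and Khoi \cite{TK},
boundedness forces
\[
\Phi(z)=Bz+d,\qquad \|B\|\le1 .
\]
The operator is then injective exactly when $\det B\ne0$.

A \emph{conjugation} is an anti-linear isometric involution $C$ of a Hilbert
space. An operator $T$ is \emph{complex symmetric} if $T=CT^*C$ for some
conjugation \cite{GP}. We call a conjugation on $\F_N$ \emph{Gaussian} if
$(CK_w)(z)$ is the exponential of a polynomial of degree at most two in $(z,w)$.
Here $K_w(z)=e^{\ip zw}$ is the reproducing kernel.

The problem of finding the complex symmetric composition and weighted composition
operators goes back to Garcia and Hammond \cite{GH}. On $\F_1$, Hai and Khoi
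\cite{HK16} solved it for conjugations of weighted composition type, and Han and
Wang \cite{HW} showed that all bounded composition operators are complex
symmetric. Sang and Zhao \cite{SZ} then settled the case $N=1$ for arbitrary
conjugations. For injective operators their conjugations are Gaussian. For
$N\ge2$, the classifications known to us, those of Hai and Khoi \cite{HK18} and of
Hai and Tien \cite{HT}, fix a weighted composition conjugation in advance.

\begin{mainquestion}
Which bounded weighted composition operators on $\F_N$ are complex symmetric, and
when can the conjugation be chosen Gaussian?
\end{mainquestion}

We treat injective operators, with no assumption on the weight or on the Jordan
form of $B$. Section~2 shows that a complex symmetric one is, up to a scalar and
a unitary equivalence, a tensor product $W_{A,P}\otimes V$ on $\F_n\otimes\F_m$,
$n+m=N$. The operator $V$ is unitary and carries the unimodular eigenvalues
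$\lambda_1,\dots,\lambda_m$ of $B$. The other factor has the \emph{reduced form}
\begin{equation}\label{eq:reduced}
\begin{gathered}
(W_{A,P}f)(z)=\frac{q(z)}{q(Az)}\,f(Az),\qquad q=e^{P},\qquad
P(z)=\tfrac12z^\tp Zz+b^\tp z,\\
Z=Z^\tp,\qquad 0<|a|<1\ \text{ for every eigenvalue $a$ of $A$},
\end{gathered}
\end{equation}
and $\|Z\|<1$.

The argument of \cite{SZ} relies on the eigenspaces being one-dimensional. For
$n\ge2$ this fails. Moreover, a relation such as $a_2=a_1^2$ between eigenvalues
of $A$ allows an intertwining operator to mix polynomials of different degrees.
Our first result, Theorem~\ref{thm:A}, shows that such mixing creates no new
equivalences.

\medskip
\noindent\textbf{Theorem A.}
Let $W_{A_1,P_1}$ and $W_{A_2,P_2}$ be bounded operators of the form
\eqref{eq:reduced} with $\|Z_1\|,\|Z_2\|<1$. They are unitarily equivalent if and
only if $A_2=v^{-1}A_1v$ and $P_2=P_1\circ v$ for a unitary matrix $v$.

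\medskip
This decides when $W_{A,P}$ is unitarily equivalent to its transpose. From $n=4$
on, that property is weaker than complex symmetry, and a further argument is
needed for our second result, Theorem~\ref{thm:B}.

\medskip
\noindent\textbf{Theorem B.}
A bounded operator of the form \eqref{eq:reduced} is complex symmetric if and
only if $\|Z\|<1$ and there is a matrix $R$ such that
\begin{equation}\label{eq:criterion}
R\text{ and }RA\text{ are symmetric},\qquad Z\pm R\text{ are unitary},\qquad
(Z+R)\bar b=-b .
\end{equation}
One may then use the conjugation
\begin{equation}\label{eq:J}
(J_Rf)(z)=\frac{q(z)}{\pi^n\|q\|}\int_{\C^n}q(w)\,e^{z^\tp Rw}\,
\overline{f(w)}\,e^{-|w|^2}\,dw .
\end{equation}

\medskip
For $n=1$ this is Theorem~B of \cite{SZ}; see Remark~\ref{rem:one}. To restore
the factor $V$, call $B$ \emph{resonant} if
$\lambda_1^{\alpha_1}\cdots\lambda_m^{\alpha_m}=1$ for some nonnegative integers
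$\alpha_j$, not all zero. In particular, a matrix with no unimodular eigenvalue
is nonresonant.

\medskip
\noindent\textbf{Theorem C.}
Let $W_{\Psi,\Phi}$ be bounded, with $B$ invertible and nonresonant. Then
$W_{\Psi,\Phi}$ is complex symmetric if and only if $\Psi$ has no zeros and the
reduced factor satisfies the conditions of Theorem~B. In that case it has a
Gaussian conjugation. On the other hand, for every resonant $V$ there is a
reduced operator $W$ on $\F_4$ such that $W\otimes V$ is complex symmetric but
has no Gaussian conjugation.

\medskip
Theorem~\ref{thm:C} also gives a necessary and sufficient condition in the
resonant case. It is stated in terms of the irreducible summands of $W_{A,P}$.
We reduce it to a matrix test only when $(A,P)$ has no unitary symmetries.
Non-injective operators with general weights are not classified here, and
Theorem~C does not extend to them (Remark~\ref{rem:singular}). For compact
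composition operators, however, injectivity can be dropped
(Theorem~\ref{thm:D}).

\medskip
\noindent\textbf{Theorem D.}
A compact composition operator $C_\Phi$ on $\F_N$ is complex symmetric if and
only if, in some orthonormal basis of $\C^N$, the matrix $B$ is symmetric and the
fixed point of $\Phi$ is real.

\medskip
Section~2 carries out the reduction to \eqref{eq:reduced}. Theorems~A and~B are
proved in Sections~3 and~4, and Theorems~C and~D in Section~5.

\section{Preliminaries and Reductions}

We write $\cong$ for unitary equivalence and set $\F_0=\C$. For a matrix $M$ we
put $C_Mf=f\circ M$. Complex symmetry is preserved by unitary equivalence and by
scalar multiplication. We shall often use
\[
W_{\Psi,\Phi}^*K_w=\overline{\Psi(w)}\,K_{\Phi(w)} .
\]
The Weyl operators $(\tau_pf)(z)=e^{\ip zp-|p|^2/2}f(z-p)$ are unitary. If
$\Phi(z)=Bz+d$ fixes $p$, then
\begin{equation}\label{eq:weyl}
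(\tau_{-p}W_{\Psi,\Phi}\tau_pf)(z)=\Psi(z+p)\,e^{\ip{Bz-z}{p}}f(Bz).
\end{equation}
The first two steps below adapt the reductions of \cite{HK16,SZ}.

\subsection{Step 1: The form of the symbols}\label{ss:form}
Let $W_{\Psi,\Phi}$ be bounded. By \cite[Proposition~3.1]{TK}, $\Phi(z)=Bz+d$
with $\|B\|\le1$, and
\begin{equation}\label{eq:growth}
\sup_z|\Psi(z)|^2e^{|\Phi(z)|^2-|z|^2}<\infty .
\end{equation}
The eigenspaces of a contraction for unimodular eigenvalues are reducing. Hence,
in suitable orthonormal coordinates $z=(z',z'')\in\C^n\times\C^m$, we have
$B=A\oplus\Theta$, where $A$ has spectral radius less than one and
$\Theta=\diag(\lambda_1,\dots,\lambda_m)$ is unitary. By \eqref{eq:growth} and
Liouville's theorem, $\Psi(z)e^{\ip{\Theta z''}{d''}}$ does not depend on $z''$.
So $W_{\Psi,\Phi}$ is the tensor product of a bounded weighted composition
operator on $\F_n$ and the unitary operator $V=C_\Theta\tau_{-d''}$ on $\F_m$.

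Suppose $\det B\neq0$. If $W_{\Psi,\Phi}$ is complex symmetric, its adjoint is
injective too, so $\Psi$ has no zeros. Whenever $\Psi$ has no zeros,
\eqref{eq:growth} and the Borel--Carath\'eodory inequality show that $\log\Psi$
is a polynomial of degree at most two. In that case put $p=(I-A)^{-1}d'$ and
define a polynomial $F$ with $F(0)=0$ by
\[
e^{F(z)}=\frac{\Psi(z+p,0)}{\Psi(p,0)}\,e^{\ip{Az-z}{p}},\qquad z\in\C^n .
\]
Then $P=\sum_{k\ge0}F\circ A^k$ satisfies $P-P\circ A=F$, and \eqref{eq:weyl}
gives
\begin{equation}\label{eq:tensor}
W_{\Psi,\Phi}\cong c\,W_{A,P}\otimes V,\qquad c\ne0 .
\end{equation}
We call $W_{A,P}$ the \emph{reduced factor} of $W_{\Psi,\Phi}$.

\subsection{Step 2: The Gaussian eigenvector}
By Takagi's factorization, a unitary change of variables makes $Z$ diagonal and
nonnegative. In one variable, $e^{cz^2+bz}$ lies in $\F_1$ exactly when
$|c|<\frac12$, and then its polynomial multiples are dense \cite{Iz}. Therefore
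$q\in\F_n$ if and only if $\|Z\|<1$, and in that case $q\Po$ is dense in $\F_n$.
Here $\Po$ denotes the polynomials.

\begin{lemma}\label{lem:q}
If $W_{A,P}\otimes V$ is complex symmetric with conjugation $C$, then for each
$f\in\F_m$ the function $C(1\otimes f)$ has the form $q(z')g(z'')$. In
particular, $\|Z\|<1$.
\end{lemma}

\begin{proof}
Regard $f_k=C(1\otimes V^kf)$ as an $\F_m$-valued entire function on $\C^n$.
Since $W_{A,P}^*1=1$, we have $(W_{A,P}\otimes V)^kf_k=f_0$, that is,
\[
f_0(z)=\frac{q(z)}{q(A^kz)}\,V^kf_k(A^kz).
\]
In particular $V^kf_k(0)=f_0(0)$. Moreover,
$\|f_k(A^kz)-f_k(0)\|\le\|f\|\,\|K_{A^kz}-K_0\|\to0$. Letting $k\to\infty$ gives
$f_0(z)=q(z)f_0(0)$.
\end{proof}

\subsection{Step 3: Direct sums of irreducible operators}
The \emph{transpose} of an operator $T$ is $T^\tp=JT^*J^{-1}$, where $J$ is any
anti-unitary operator. It is well defined up to unitary equivalence, and
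$(\mu T)^\tp=\mu T^\tp$ for $\mu\in\C$. The sum $T\oplus T^\tp$ is always complex
symmetric, with conjugation $(x,y)\mapsto(J^{-1}y,Jx)$.

If $\sigma$ is irreducible and $J\sigma^*J^{-1}=\sigma$, then $J^2$ is a scalar
commuting with $J$, so $J^2=\pm I$. We call an irreducible $\sigma$
\emph{quaternionic} if $\sigma\cong\sigma^\tp$ but $\sigma$ is not complex
symmetric. If $T$ is a countable direct sum of irreducible operators, then so is
each of its summands, and the multiplicity $[T:\sigma]\in\{0,1,\dots,\infty\}$ is
an additive unitary invariant. The next lemma follows the matrix analysis of
Garcia and Tener \cite{GT}; see also Guo and Zhu \cite{GZ}.

\begin{lemma}\label{lem:mult}
Let $T$ be a countable direct sum of irreducible operators.
\begin{enumerate}
\item[(i)] $T$ is complex symmetric if and only if $[T:\sigma]=[T:\sigma^\tp]$
for all $\sigma$, and $[T:\sigma]$ is even or infinite for all quaternionic
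$\sigma$.
\item[(ii)] Suppose $[T:\sigma]<\infty$ for all $\sigma\ne0$ and
$T=T_1\oplus T_2$. If $T$ and $T_1$ are complex symmetric, so is $T_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
A conjugation for $T$ maps the isotypic subspace of $\sigma$ onto that of
$\sigma^\tp$. On the former, $T$ acts as $\sigma\otimes I$. If $\sigma$ is
quaternionic, Schur's lemma shows that the conjugation acts there as
$J\otimes J'$ with $J^2=-I$. Then $J'^2=-I$, which is impossible in odd
dimension. Conversely, under the stated conditions $T$ is a direct sum of complex
symmetric operators and blocks $\sigma\oplus\sigma^\tp$. This proves (i), and
(ii) follows by subtracting multiplicities.
\end{proof}

\subsection{Standing notation}\label{ss:notation}
In Sections~3 and~4, unless stated otherwise, $W=W_{A,P}$ is a bounded operator
of the form \eqref{eq:reduced} with $\|Z\|<1$. Its symmetry group is
\[
G=\{g\in U(n): gA=Ag,\ P\circ g=P\}.
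\]
For a vector $x$, a symmetric matrix $S$, and matrices $k$ and $L$, put
\[
\ell_x(z)=x^\tp z,\qquad Q_S(z)=\tfrac12z^\tp Sz,\qquad \Gamma(k)=C_{k^\tp},\qquad
D_L=\sum_{i,j}L_{ij}z_i\partial_j .
\]
Let $M_f$ be multiplication by a polynomial $f$. These operators act on $\Po$,
and their adjoints are taken in $\Po$, so that $M_{z_j}^*=\partial_j$. The map
$\Gamma$ is multiplicative, $\Gamma(k)\ell_x=\ell_{kx}$,
$\Gamma(k)^*=\Gamma(k^*)$, $D_L^*=D_{L^*}$ and $e^{D_L}=\Gamma(e^L)$. We also have
\begin{equation}\label{eq:comm}
\begin{gathered}
{}[D_L,D_{L'}]=D_{[L,L']},\qquad [D_L,M_{\ell_x}]=M_{\ell_{Lx}},\qquad
[D_L,M_{Q_S}]=M_{Q_{LS+SL^\tp}},\\
[M_{\ell_x}^*,M_{Q_S}]=M_{\ell_{S\bar x}},\qquad
[M_{Q_{S'}}^*,M_{Q_S}]=D_{S\overline{S'}}+\tfrac12\tr(S\overline{S'}).
\end{gathered}
\end{equation}

\section{Eigenspaces, quadratic operators, and unitary equivalence}

Choose orthonormal coordinates in which $A$ is upper triangular, with diagonal
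entries satisfying $|a_1|\ge\dots\ge|a_n|$. Put $h_j=-\log|a_j|>0$,
$h=\diag(h_1,\dots,h_n)$ and $H=D_h$. The \emph{level} of $z^\alpha$ is its
$H$-eigenvalue $\sum\alpha_jh_j$. Let $\Po_\omega$, $\Po_{\le\omega}$ and
$\Po_{>\omega}$ be the spans of the monomials of the indicated levels. The first
two spaces are finite-dimensional. The operator $C_A$ never lowers levels, and
$C_{A^*}$ never raises them. With $F=P-P\circ A$, we have
\begin{equation}\label{eq:Wstar}
W(qf)=q\,C_Af,\qquad W^*f=C_{A^*}\exp(M_F^*)f,\qquad f\in\Po .
\end{equation}

\begin{lemma}\label{lem:levels}
\begin{enumerate}
\item[(i)] $\Po_{\le\omega}$ is the span of the generalized eigenvectors of $W^*$
whose eigenvalues have modulus at least $e^{-\omega}$. Consequently, a unitary
operator intertwining two reduced operators maps each space $\Po_\omega$ of the
first onto the space $\Po_\omega$ of the second.
\item[(ii)] $W$ is a direct sum of irreducible operators $\sigma$. Each has finite
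multiplicity, and each $\sigma^*$ has a nonzero eigenvalue.
\item[(iii)] Some power of $W$ is compact.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:Wstar}, $W^*$ preserves $\Po_{\le\omega}$ and its eigenvalues
$\bar a^\alpha$ there have modulus at least $e^{-\omega}$. The space
$q\Po_{>\omega}$ is spanned by generalized eigenvectors of $W$ with eigenvalues
of smaller modulus. So the span in (i) lies between $\Po_{\le\omega}$ and
$(q\Po_{>\omega})^\perp$. The latter has dimension at most $\dim\Po_{\le\omega}$,
because $q\Po$ is dense.

(ii) Apply (i) to the reflection in a reducing subspace $\mathcal M\neq0$. It
shows that $\mathcal M=\bigoplus_\omega(\mathcal M\cap\Po_\omega)$. Fix $\omega$
with $\mathcal M\cap\Po_\omega\ne0$, and take a reducing subspace
$\mathcal M'\subset\mathcal M$ for which $\mathcal M'\cap\Po_\omega$ has the
least positive dimension. The reducing subspace generated by
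$\mathcal M'\cap\Po_\omega$ is minimal. Zorn's lemma now gives the decomposition.
Every summand meets some $\Po_{\le\omega}$, so the other two claims follow
from (i).

(iii) The squared Hilbert--Schmidt norm of $W^k$ is
\begin{equation}\label{eq:HS}
\pi^{-n}\int_{\C^n}\Bigl|\frac{q(z)}{q(A^kz)}\Bigr|^2e^{|A^kz|^2-|z|^2}\,dz .
\end{equation}
As $\|Z\|<1$, this is finite once $\|A^k\|$ is small.
\end{proof}

An intertwining unitary thus preserves levels. It need not preserve the degree of
a polynomial, but we shall see that it preserves the degree of a quadratic
operator whose image is again quadratic. Let $\fq$ be the Lie algebra of
operators on $\Po$ spanned by
\[
1,\quad z_i,\quad \partial_i,\quad z_iz_j,\quad z_i\partial_j,\quad
\partial_i\partial_j .
\]
Write $\fq=\fq_{-2}\oplus\dots\oplus\fq_2$, where $\fq_r$ raises degrees by $r$.
Since all $h_j$ are positive, an element of $\fq$ that commutes with $H$ lies in
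$\fq_0$. The three cases of the next lemma correspond to the compact, nilpotent
and noncompact roots in the theory of unitary highest weight modules
\cite[Chapter~VII]{Ne}.

\begin{lemma}\label{lem:root}
Let $X\in\fq$ satisfy $[H,X]=\omega X$ and $[[X^*,X],X]=\kappa X$, with
$\omega>0$ and $\kappa\in\R$. Then $X$ lies in $\fq_0$, $\fq_1$ or $\fq_2$
according as $\kappa<0$, $\kappa=0$ or $\kappa>0$.
\end{lemma}

\begin{proof}
Let $E_\nu=\ker(h-\nu I)$. The first relation gives
$X=D_L+M_{\ell_x}+M_{Q_S}$, where $LE_\nu\subset E_{\nu+\omega}$,
$x\in E_\omega$, and $S_{ij}=0$ unless $h_i+h_j=\omega$. Hence
\begin{equation}\label{eq:support}
L^*E_\nu=0\quad(\nu\le\omega),\qquad S^*E_\nu=0\quad(\nu\ge\omega).
\end{equation}
The operator $[X^*,X]$ commutes with $H$, so it lies in $\fq_0$. By
\eqref{eq:comm} it is a constant plus $D_y$, where
\[
y=L^*L-LL^*+SS^*
\]
is Hermitian and commutes with $h$. The second relation becomes
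\begin{equation}\label{eq:three}
[y,L]=\kappa L,\qquad yx=\kappa x,\qquad yS+Sy^\tp=\kappa S .
\end{equation}

Suppose $\kappa<0$. By \eqref{eq:support}, $L^*x=0$ and $L^*S=0$. Thus
$\kappa|x|^2=\ip{yx}{x}\ge0$ and $\kappa\tr(S^*S)=2\tr(S^*yS)\ge0$. So $x=0$ and
$S=0$.

Suppose $\kappa\ge0$. We claim that $y\ge0$. Otherwise, choose an eigenvector
$e\in E_\nu$ of $y$ with eigenvalue $t<0$, with $\nu$ as small as possible. Then
$L^*e\in E_{\nu-\omega}$ and $yL^*e=(t-\kappa)L^*e$, so $L^*e=0$. This gives
$\ip{ye}{e}\ge0$, a contradiction.

If $L\ne0$, let $\nu$ be the largest number with $L^*E_\nu\ne0$. Then $LE_\nu=0$,
and $S^*E_\nu=0$ by \eqref{eq:support}. So $\ip{ye}{e}=-|L^*e|^2$ on $E_\nu$,
contrary to $y\ge0$. Hence $L=0$ and $y=SS^*$. Now \eqref{eq:three} reads
$\kappa x=0$ and $2SS^*S=\kappa S$. Therefore $S=0$ if $\kappa=0$, and $x=0$ if
$\kappa>0$.
\end{proof}

In the next three statements, $W_j=W_{A_j,P_j}$ $(j=1,2)$ are as in
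Subsection~\ref{ss:notation}, both in triangular coordinates, and $U$ is a
unitary operator with $UW_1=W_2U$. By Lemma~\ref{lem:levels}, $U\Po=\Po$, the
function $U1$ is constant, and $UH_1U^{-1}=H_2$.

\begin{lemma}\label{lem:degree}
Suppose that $X$ and $X'=UXU^{-1}$ both lie in $\fq$, with components
$X_r,X'_r\in\fq_r$. Then $UX_rU^{-1}=X'_r$ for every $r$.
\end{lemma}

\begin{proof}
The set $\mathfrak g$ of all such $X$ is a Lie algebra that is closed under
adjoints and contains $H_1$. Let $\mathfrak t\ni H_1$ be a maximal real subspace
of $\mathfrak g$ consisting of commuting self-adjoint elements. Its members lie
in $\fq_0$, so they have the form $c+D_y$ with commuting Hermitian matrices $y$.
Diagonalizing these matrices shows that the maps $[Y,\cdot\,]$,
$Y\in\mathfrak t$, are simultaneously diagonalizable on $\fq$, with real
eigenvalues. The same is then true on $\mathfrak g$.

It suffices to show that, for a joint eigenvector $X\in\mathfrak g$, both $X$ and
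$X'$ lie in one and the same $\fq_r$. Let $[H_1,X]=\omega X$, so that
$[H_2,X']=\omega X'$. If $\omega=0$, both lie in $\fq_0$. Otherwise we may assume
$\omega>0$, passing to $X^*$ if necessary. The self-adjoint element $[X^*,X]$
commutes with $\mathfrak t$ and so belongs to it. Hence $[[X^*,X],X]=\kappa X$
with $\kappa$ real. The same relation holds for $X'$, with the same $\kappa$.
Apply Lemma~\ref{lem:root} to $X$ and to $X'$.
\end{proof}

\begin{proposition}\label{prop:separate}
On $\Po$ we have
\[
UC_{A_1}=C_{A_2}U,\qquad UM_{Q_{Z_1}}=M_{Q_{Z_2}}U,\qquad
UM_{\ell_{b_1}}=M_{\ell_{b_2}}U .
\]
\end{proposition}

\begin{proof}
We drop the index $j$, and call an operator \emph{matched} if $U$ intertwines its
versions for $j=1$ and $j=2$. The operator $W^*$ is matched. Let $A_\circ$ be the
block diagonal part of $A$ with respect to the eigenspaces of $h$. By
\eqref{eq:Wstar}, $C_{A_\circ^*}$ is the level-preserving part of $W^*$, so it is
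matched. Hence so is
\[
C_{A_\circ^*}^{-1}W^*=\exp(D_L)\exp(M_F^*),\qquad
L=\log\overline{A_\circ^{-1}A},
\]
where $L$ is the nilpotent logarithm of a unipotent matrix.

Both $D_L$ and $M_F^*$ belong to the nilpotent Lie algebra
$\mathfrak n\subset\fq_0+\fq_{-1}+\fq_{-2}$ of those elements of $\fq$ that
strictly lower levels. This algebra acts nilpotently on each $\Po_{\le\omega}$,
and $\fq_{-1}+\fq_{-2}$ is an ideal in it. By the Baker--Campbell--Hausdorff
formula, the logarithm of the displayed operator lies in $\mathfrak n$ and has
$\fq_0$-component $D_L$. This logarithm is matched, so $D_L$ is matched by
Lemma~\ref{lem:degree}.

It follows in turn that $C_{A^*}=C_{A_\circ^*}\exp(D_L)$, $\exp(M_F^*)$ and
$M_F^*$ are matched. So are $C_A$, $M_F$ and
$M_P=\sum_{k\ge0}C_A^kM_FC_A^{-k}$; the series converges in norm on each
polynomial. A second use of Lemma~\ref{lem:degree} separates the two homogeneous
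parts of $M_P$.
\end{proof}

For a symmetric matrix $S$, let $\widehat S$ be the anti-linear map
$x\mapsto S\bar x$. By a \emph{word} we mean a product, possibly empty, of the
real-linear maps
\begin{equation}\label{eq:letters}
iI,\qquad A^\tp,\qquad \bar A,\qquad \widehat Z
\end{equation}
of $\C^n$. A word is \emph{even} if $\widehat Z$ occurs an even number of times.
The real span of the words is closed under adjoints for the inner product
$\operatorname{Re}\ip{\cdot}{\cdot}$. We write $w_j$ for the value of a word $w$
at $(A_j,Z_j)$. Define
\begin{align*}
\mathcal K&=\{(k_1,k_2)\in GL_n(\C)^2: U\Gamma(k_1)=\Gamma(k_2)U\text{ on }\Po\},\\
\mathcal L&=\{(x_1,x_2)\in\C^n\times\C^n: UM_{\ell_{x_1}}=M_{\ell_{x_2}}U\text{ on }\Po\}.
\end{align*}

\begin{lemma}\label{lem:words}
\begin{enumerate}
\item[(i)] If $w$ is even, then $(w_1,w_2)$ lies in the complex span of
$\mathcal K$.
\item[(ii)] $\tr k_1=\tr k_2$ for all $(k_1,k_2)\in\mathcal K$.
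\item[(iii)] $\mathcal L$ is a subspace that contains $(b_1,b_2)$ and is
invariant under all pairs $(w_1,w_2)$. On $\mathcal L$ we have $|x_1|=|x_2|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The group $\mathcal K$ is closed under adjoints and contains
$(A_1^\tp,A_2^\tp)$. Let $\mathcal S$ be the set of pairs $S=(S_1,S_2)$ of
symmetric matrices with $UM_{Q_{S_1}}=M_{Q_{S_2}}U$. It contains $(Z_1,Z_2)$ and
is stable under $S\mapsto kSk^\tp$ for $k\in\mathcal K$, operations on pairs
being componentwise. Since $k\widehat S=\widehat{kSk^\tp}\,(k^*)^{-1}$, an even
word is a scalar multiple of a product of pairs
$\widehat S\,\widehat{S'}=S\overline{S'}$, with $S,S'\in\mathcal S$, and an
element of $\mathcal K$.

By \eqref{eq:comm}, $U$ intertwines the two operators
$D_{S_j\overline{S_j'}}+\frac12\tr(S_j\overline{S_j'})$. Applying them to $1$
shows that the two constants agree. Hence
$\exp(tS\overline{S'})\in\mathcal K$ for all $t$. Differentiating at $t=0$ puts
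$S\overline{S'}$ in the span of $\mathcal K$, which is an algebra.

(ii) Assume first that $k_1$ and $k_2$ have spectral radius less than one. If
$k_1$ has eigenvalues $\mu_1,\dots,\mu_n$, then $\Gamma(k_1)$ has the eigenvalues
$\mu^\alpha$ on $\Po$, with finite algebraic multiplicities. This list determines
the $\mu_j$. Indeed, once $\mu_1,\dots,\mu_r$ are known $(r\ge0)$, delete all
monomials in them; a remaining entry of largest modulus is a further eigenvalue.
As $\Gamma(k_1)$ and $\Gamma(k_2)$ are similar on $\Po$, we get
$\tr k_1=\tr k_2$.

In general, let $h^{(j)}$ be the matrix $h$ for $W_j$. Then
$(e^{-th^{(1)}},e^{-th^{(2)}})\in\mathcal K$, so
$\tr(k_1e^{-th^{(1)}})=\tr(k_2e^{-th^{(2)}})$ for large $t$. By analyticity this
holds at $t=0$.

(iii) The first assertion follows from Proposition~\ref{prop:separate}, the
identity $\Gamma(k)M_{\ell_x}\Gamma(k)^{-1}=M_{\ell_{kx}}$, and the formula for
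$[M_{\ell_x}^*,M_{Q_Z}]$ in \eqref{eq:comm}. For the second, apply the defining
relation of $\mathcal L$ to $1$.
\end{proof}

\begin{theorem}\label{thm:A}
$W_1\cong W_2$ if and only if $A_2=v^{-1}A_1v$ and $P_2=P_1\circ v$ for some
unitary matrix $v$.
\end{theorem}

\begin{proof}
Given $v$, we have $C_vW_1C_v^{-1}=W_2$. Conversely, let $U$ be as above. The
maps \eqref{eq:letters} make $\C^n=\R^{2n}$ a semisimple module over a free real
algebra in two ways. These modules have the same character. For even words this
follows from Lemma~\ref{lem:words}(i) and (ii). The other words are anti-linear
and so have real trace zero.

By Lemma~\ref{lem:words}(iii), $\mathcal L$ is the graph of an isometric
isomorphism between two submodules that takes $b_1$ to $b_2$. Their orthogonal
complements are semisimple modules with equal characters, and so are isomorphic.
The orthogonal factor in the polar decomposition of an isomorphism is again an
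isomorphism. Altogether we obtain an orthogonal map $u$ of $\R^{2n}$ that
intertwines the maps \eqref{eq:letters} and satisfies $ub_1=b_2$. It commutes
with $iI$, so it is unitary, and $uA_1^\tp=A_2^\tp u$ and $uZ_1u^\tp=Z_2$. Take
$v=u^\tp$.
\end{proof}

We also need some information about the commutant of $W$. Note that $g\in G$ if
and only if $g^\tp$ is unitary, commutes with all words, and fixes $b$.

\begin{lemma}\label{lem:commutant}
Let $U$ be a unitary operator commuting with $W$.
\begin{enumerate}
\item[(i)] If $G=\{I\}$, then $U$ is a scalar. Thus $W$ is irreducible.
\item[(ii)] Let $E\perp b$ be a subspace of $\C^n$ invariant under all words, and
let $Y$ be a subspace of $\{\ell_x:x\in E\}$ with $UY=Y$. Then $U$ agrees on $Y$
with a linear combination of operators $C_g$, where $g\in G$ and $g^\tp=I$ on
$E^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The vectors $wb$ span $\C^n$, since otherwise the reflection in their span
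would give a nontrivial element of $G$. By Lemma~\ref{lem:words}(iii), $U$
commutes with every $M_{z_j}$. As $U1$ is constant, $U$ is a scalar.

(ii) Identify $\ell_x$ with $x$, and put $u=U|_Y$. For $(k_1,k_2)\in\mathcal K$
and $x,y\in Y$ we have $\ip{k_2ux}{uy}=\ip{k_1x}{y}$. By
Lemma~\ref{lem:words}(i), $\ip{wux}{uy}=\ip{wx}{y}$ for all $w$ in the complex
$*$-algebra $\mathcal E$ spanned by the even words acting on $E$. So
$wx\mapsto wux$ defines an isometry of the span of $\mathcal EY$. Extending it by
zero gives an element of the commutant $\mathcal E'$ that equals $u$ on $Y$.

Let $\mathcal B$ be the real algebra spanned by all words acting on $E$. Its
complexification $\mathcal B_\C$ acts on $E\otimes_\R\C=E\oplus\overline E$. It
contains the projection $e$ onto $E$, because $iI\in\mathcal B$. Anti-linear
words exchange the two summands, so $e\mathcal B_\C e=\mathcal E$. The commutant
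of this corner is $(\mathcal B_\C)'e$, and therefore
$\mathcal E'=\mathcal B'+i\mathcal B'$.

Finally, $\mathcal B'$ is spanned by its unitary elements. Indeed, a self-adjoint
element is a combination of spectral reflections, and a skew-adjoint element $s$
is the derivative of $e^{ts}$ at $t=0$. Extended by the identity on $E^\perp$,
these unitaries are transposes of elements of $G$.
\end{proof}

\section{Proof of Theorem B}

Call a matrix $R$, symmetric or not, \emph{admissible} for $(A,P)$ if
\begin{equation}\label{eq:adm}
A^\tp R=RA,\qquad RR^*+ZZ^*=I,\qquad R\bar Z+Z\bar R=0,\qquad (Z+R)\bar b=-b .
\end{equation}
Such a matrix is invertible, since $\|Z\|<1$. Condition \eqref{eq:criterion} says
precisely that $R$ is symmetric and admissible.

\begin{lemma}\label{lem:transpose}
\begin{enumerate}
\item[(i)] The formula
\begin{equation}\label{eq:JK}
(J_RK_w)(z)=\|q\|^{-1}q(z)q(w)e^{z^\tp Rw}
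\end{equation}
defines an anti-linear isometry if and only if the last three equations of
\eqref{eq:adm} hold. In that case $J_R$ is anti-unitary, $J_R^{-1}=J_{R^\tp}$,
and \eqref{eq:J} holds. Moreover, $J_RW^*=WJ_R$ if and only if $A^\tp R=RA$.
\item[(ii)] $W\cong W^\tp$ if and only if an admissible matrix $R$ exists. The
set of admissible matrices is then $RG$, and it is closed under transposition.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Delta=I-Z\bar Z>0$, and note that
$\bar\Delta^{1/2}\bar Z=\bar Z\Delta^{1/2}$. We use the Gaussian integral
\begin{gather*}
\ip{qe^{\ell_s}}{qe^{\ell_t}}
=\|q\|^2\exp\bigl\{\ip{\Delta^{-1}s}{t}+\chi(s)+\overline{\chi(t)}\bigr\},\\
\chi(s)=\tfrac12s^\tp\bar Z\Delta^{-1}s+(\bar b+\bar Zb)^\tp\Delta^{-1}s .
\end{gather*}
In Takagi coordinates it is a product of the one-variable integrals in
\cite[Lemma~3.9]{SZ}. Let $A'=\Delta^{-1/2}A^\tp\Delta^{1/2}$ and
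$P'(w)=-\chi(\Delta^{1/2}w)$. The coefficients of $P'$ are
\[
Z'=-\bar Z,\qquad b'=-\bar\Delta^{-1/2}(\bar b+\bar Zb).
\]
The vectors $JK_w:=\|q\|^{-1}e^{P'(w)}\,q\exp(\ell_{\Delta^{1/2}w})$ satisfy
$\ip{JK_w}{JK_{w'}}=\ip{K_{w'}}{K_w}$. Their closed span contains $q\Po$. So $J$
extends to an anti-unitary operator.

(i) Write $R=\Delta^{1/2}v$. The right side of \eqref{eq:JK} is
$e^{P(w)-P'(vw)}JK_{vw}$. Comparing Gram matrices, we see that $J_R$ is isometric
if and only if $v$ is unitary and $P=P'\circ v$. In that case $J_R=JC_v^*$ is
anti-unitary. These conditions say that $RR^*=\Delta$, $\bar vZ=-\bar Zv$ and
$\bar vb=b'$. Multiplying the last two by $\bar\Delta^{1/2}$ and conjugating
gives the last two equations of \eqref{eq:adm}.

We have $(J_R^{-1}K_z)(w)=(J_RK_w)(z)$, so $J_R^{-1}=J_{R^\tp}$. The identity
$(J_Rf)(z)=\ip{J_R^{-1}K_z}{f}$ is then \eqref{eq:J}. Finally, $J_RW^*K_w$ and
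$WJ_RK_w$ are given by \eqref{eq:JK} with $R$ replaced by $RA$ and by $A^\tp R$,
respectively.

(ii) Since $W(qe^{\ell_s})=q\exp(\ell_{A^\tp s})$, we have
\[
J^{-1}WJK_w=\overline{e^{P'(w)-P'(A'w)}}\,K_{A'w} .
\]
So $W_{A',P'}=J^{-1}W^*J$ is bounded and is a transpose of $W$. By
Theorem~\ref{thm:A}, $W\cong W^\tp$ if and only if $A'v=vA$ and $P=P'\circ v$ for
a unitary $v$. This means that $\Delta^{1/2}v$ is admissible. The solutions $v$
form a coset of $G$. If $R$ is admissible, then $J_R^{-1}W^*=WJ_R^{-1}$, so
$R^\tp$ is admissible by (i).
\end{proof}

It remains to pass from an admissible matrix to a symmetric one. A unitary change
of variables $v$ replaces $R$ by $v^\tp Rv$, so it affects neither property.

\begin{lemma}\label{lem:split}
Suppose an admissible matrix exists. Then there are orthonormal coordinates and a
splitting $\C^n=E_+\oplus E_-$ into coordinate subspaces such that
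\[
A=A_+\oplus A_-,\qquad Z=Z_+\oplus Z_-,\qquad b\in E_+,
\]
some $R=R_+\oplus R_-$ with $R_+^\tp=R_+$ is admissible, and every admissible
matrix for $(A_-,Q_{Z_-})$ is antisymmetric.
\end{lemma}

\begin{proof}
For admissible $R$ we have $R^\tp=Rg$ with $g\in G$. Choose $R$ so that
$\dim\ker(g+I)$ is minimal. Transposing gives $g^\tp R=Rg^{-1}$. Define
$\phi(e^{i\theta})=e^{i\theta/2}$ for $|\theta|<\pi$ and $\phi(-1)=1$, and put
$s=\phi(g)$. Then $\phi(g^{-1})=s^{-1}$. Hence the relations $g^\tp Z=Zg^{-1}$,
$g^\tp b=b$ and $g^\tp R=Rg^{-1}$ remain true with $s$ in place of $g$. Thus
$s\in G$ and
\[
(Rs)^\tp=s^\tp Rg=(Rs)\,s^{-2}g .
\]
The matrix $s^{-2}g$ equals $-I$ on $E_-=\ker(g+I)$ and $I$ on $E_+=E_-^\perp$.
Replacing $R$ by $Rs$ and changing coordinates, we may assume $g=I\oplus(-I)$.
The block forms now follow from $g\in G$ and $g^\tp Rg=R$. If $R_-'$ is
admissible for $(A_-,Q_{Z_-})$, then $R_+\oplus R_-'$ is admissible for $(A,P)$.
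By minimality, $R_-'$ is antisymmetric.
\end{proof}

\begin{theorem}\label{thm:B}
A bounded operator of the form \eqref{eq:reduced} is complex symmetric if and
only if $\|Z\|<1$ and a symmetric admissible matrix $R$ exists. In that case
$J_R$ is a conjugation for it.
\end{theorem}

\begin{proof}
Sufficiency follows from Lemma~\ref{lem:transpose}(i). Suppose $W$ is complex
symmetric. Then $\|Z\|<1$ by Lemma~\ref{lem:q}, and an admissible matrix exists
by Lemma~\ref{lem:transpose}(ii). Take $R$ and $E_\pm$ from
Lemma~\ref{lem:split}, and assume for a contradiction that $E_-\ne0$. We may
triangularize $A_+$ and $A_-$ separately. Up to a permutation, the coordinates
are then those of Section~3.

\medskip
\noindent\emph{Step 1.}
Let $g=I\oplus(-I)$. Since $J_R^{-1}=J_{Rg}=J_RC_g$, we have $J_R^2=C_g$. Let
$\F^+$ and $\F^-$ consist of the functions that are even and odd, respectively,
in the variables of $E_-$. These spaces reduce $W$ and are invariant under $J_R$,
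and $J_R$ is a conjugation on $\F^+$. By Lemmas~\ref{lem:levels}(ii)
and~\ref{lem:mult}(ii), $W|_{\F^-}$ is complex symmetric as well. Hence $W$ has a
conjugation $C$ that preserves $\F^-$. The unitary operator $U=J_R^{-1}C$
commutes with $W$ and preserves $\F^-$.

\medskip
\noindent\emph{Step 2.}
Let $\omega$ be the least level of a variable of $E_-$, and put
$Y=\Po_\omega\cap\F^-$. Then $UY=Y$. Every monomial in $\F^-$ contains a variable
of $E_-$. So $Y=\{\ell_x:x\in E_0\}$, where $E_0\subset E_-$ is spanned by the
coordinate vectors of level $\omega$. Differentiating \eqref{eq:JK} at the origin
and using $b\in E_+$, we obtain
\[
\ip{J_R\ell_x}{\ell_y}=\|q\|^{-1}\,\bar y^\tp R_-\bar x,\qquad x,y\in E_- .
\]
This form is nondegenerate on $Y$. Indeed, $R_-$ is invertible, $E_0$ is a sum of
generalized eigenspaces of $A_-$, and the relation $A_-^\tp R_-=R_-A_-$ makes
distinct generalized eigenspaces orthogonal for the bilinear form $R_-$.

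\medskip
\noindent\emph{Step 3.}
If $\gamma=I\oplus\gamma_-\in G$, then
$\ip{J_RC_\gamma\ell_x}{\ell_y}=\|q\|^{-1}\bar y^\tp R_-\gamma_-^{-1}\bar x$.
This is antisymmetric in $x,y\in E_-$ by Lemma~\ref{lem:split}. By
Lemma~\ref{lem:commutant}(ii), the form $\ip{Cf}{f'}=\ip{J_RUf}{f'}$ is therefore
antisymmetric on $Y$. It is also symmetric, because $C$ is a conjugation. So it
vanishes on $Y$, which contradicts Step~2. Thus $E_-=0$ and $R$ is symmetric.
\end{proof}

\begin{remark}\label{rem:one}
Let $n=1$ and $Z=2c\in[0,1)$. If $c=0$, then \eqref{eq:criterion} is always
solvable. If $c>0$, it forces $R=\pm i\sqrt{1-4c^2}$. The last equation then
holds for one of the two signs exactly when $\operatorname{Re}(b^2)=-2c|b|^2$.
This is the condition
$(\operatorname{Re}b)^2/(1-2c)=(\operatorname{Im}b)^2/(1+2c)$ of \cite{SZ}.
\end{remark}

\begin{corollary}
If $n\le3$ and $W\cong W^\tp$, then $W$ is complex symmetric.
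\end{corollary}

\begin{proof}
In Lemma~\ref{lem:split}, $R_-$ and $R_-A_-$ are invertible and antisymmetric. If
$E_-\ne0$, then $\dim E_-=2$ and $A_-$ is a scalar. In Takagi coordinates for
$Z_-$, the symmetric matrix $i(I-Z_-^2)^{1/2}$ is then admissible for
$(A_-,Q_{Z_-})$, a contradiction.
\end{proof}

The next example shows that this bound on $n$ is sharp.

\begin{example}\label{ex:four}
Let $\Omega=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and
$X=\left(\begin{smallmatrix}1&i\\0&1\end{smallmatrix}\right)$. On $\C^4$ take
$b=0$ and
\[
A=\varepsilon\begin{pmatrix}0&3X\\4X^{-1}&0\end{pmatrix},\qquad
Z=\frac15\begin{pmatrix}3I&0\\0&4I\end{pmatrix},\qquad
R=\frac i5\begin{pmatrix}4\Omega&0\\0&3\Omega\end{pmatrix}.
\]
For small $\varepsilon>0$ the integral \eqref{eq:HS} with $k=1$ is finite, so $W$
is a Hilbert--Schmidt operator. Since $X^\tp\Omega X=\Omega$, the matrix $R$ is
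admissible.

An element $g\in G$ commutes with $Z^*Z$, so $g=g_1\oplus g_2$. The relation
$g^\tp Zg=Z$ makes $g_1$ and $g_2$ real orthogonal. The real part of $g_1X=Xg_2$
gives $g_1=g_2$, and the imaginary part then gives $g_1=\pm I$. So the only
admissible matrices are $\pm R$, and neither is symmetric. Thus $W\cong W^\tp$,
but $W$ is not complex symmetric.
\end{example}

\section{The classification}

We return to the notation of Subsection~\ref{ss:form}. Put
\[
\Lambda=
\begin{cases}
\{\lambda^\alpha:\alpha\in\mathbb Z_{\ge0}^m\},&\text{if $\Phi$ has a fixed point},\\
\mathbb T,&\text{otherwise},
\end{cases}
\]
where $\mathbb T$ is the unit circle. In the second case $1$ is an eigenvalue of
$B$, so $B$ is resonant.

\begin{theorem}\label{thm:C}
Let $W_{\Psi,\Phi}$ be bounded and injective on $\F_N$. It is complex symmetric
if and only if $\Psi$ has no zeros, the reduced factor $W=W_{A,P}$ satisfies
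$\|Z\|<1$, and one of the following holds.
\begin{enumerate}
\item[(I)] $B$ is nonresonant and \eqref{eq:criterion} has a solution $R$.
\item[(II)] $B$ is resonant, and for every irreducible summand $\sigma$ of $W$
there are an irreducible summand $\sigma'$ of $W$ and $\mu\in\Lambda$ with
$\sigma^\tp\cong\mu\sigma'$.
\end{enumerate}
In case \textup{(I)}, a Gaussian conjugation is
$\tau_p(J_R\otimes J_{\mathrm{st}})\tau_{-p}$, where $p$ is the fixed point of
$\Phi$ and $(J_{\mathrm{st}}f)(z)=\overline{f(\bar z)}$.
\end{theorem}

\begin{proof}
By Section~2 we may assume that $\Psi$ has no zeros and $\|Z\|<1$, and we must
decide when $W\otimes V$ is complex symmetric. If $\Phi$ has a fixed point, then
\eqref{eq:weyl} turns $V$ into a scalar multiple of $C_\Theta$. In that case we
may work with
\[
T=W\otimes C_\Theta\cong\bigoplus_\alpha\lambda^\alpha W .
\]

\noindent\emph{Case 1: $B$ is nonresonant.}
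Sufficiency and the formula for the conjugation follow from Theorem~\ref{thm:B}.
For necessity, note that
\[
[T:\sigma]=\sum_\alpha\,[W:\bar\lambda^\alpha\sigma].
\]
We claim that this sum is finite. If some term is nonzero, then $\sigma^*$ has an
eigenvalue $\nu\neq0$. For every nonzero term, $\lambda^\alpha\nu$ is an
eigenvalue of $W^*$. By Lemma~\ref{lem:levels}(i), this leaves finitely many
values for $\lambda^\alpha$. Each value is taken finitely often, since an
infinite set of multi-indices contains two comparable ones (Dickson's lemma) and
their difference would be a resonance. Each term is finite by
Lemma~\ref{lem:levels}(ii). This proves the claim.

Inclusion--exclusion now gives
\[
[W:\sigma]=\sum_{\epsilon\in\{0,1\}^m}(-1)^{|\epsilon|}\,
[T:\bar\lambda^\epsilon\sigma].
\]
Multiplication by a nonzero scalar commutes with transposition and preserves the
quaternionic property. Hence the conditions of Lemma~\ref{lem:mult}(i) pass from
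$T$ to $W$, and Theorem~\ref{thm:B} applies.

\medskip
\noindent\emph{Case 2: $B$ is resonant and $\Phi$ has a fixed point.}
The irreducible summands of $T$ are the operators $\mu\sigma$, where
$\mu\in\Lambda$ and $\sigma$ is an irreducible summand of $W$. All of them have
infinite multiplicity. By Lemma~\ref{lem:mult}(i), $T$ is complex symmetric if
and only if this family is closed under transposition. Since $\Lambda$ contains
$1$ and is closed under multiplication, this is (II).

\medskip
\noindent\emph{Case 3: $\Phi$ has no fixed point.}
Now $\lambda_j=1$ and $d_j''\ne0$ for some $j$, so $V$ has a nontrivial Weyl
operator as a tensor factor. By a rotation and the Bargmann transform \cite{Fo},
that factor is equivalent to a nontrivial translation of $L^2(\R)$. It is thus a
bilateral shift of infinite multiplicity, and so is $V$. Let $\mathsf S$ be
multiplication by the variable on $L^2(\mathbb T)$. Then $T=W\otimes V$ is the
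direct sum of infinitely many copies of each $\sigma\otimes\mathsf S$, where
$\sigma$ runs over the irreducible summands of $W$.

We have $\mathsf S^\tp\cong\mathsf S\cong\mu\mathsf S$ for $\mu\in\mathbb T$. So
(II) gives $(\sigma\otimes\mathsf S)^\tp\cong\sigma'\otimes\mathsf S$. Hence
$T\cong T\oplus T^\tp$, which is complex symmetric.

Conversely, let $T$ be complex symmetric, and put $\sigma_1=\sigma^\tp$. Then
$\sigma_1\otimes\mathsf S$ is a summand of $T$. Its projection onto some summand
$\sigma_2\otimes\mathsf S$ of the above decomposition is nonzero. By polar
decomposition, these two operators have a common nonzero summand $T_0$, which is
injective. Fix $k$ with $W^k$ compact, and an irreducible representation $\rho$
of $C^*(T_0)$ with $\rho(T_0)^k\ne0$.

For $j=1,2$, view $\rho$ as a representation of the subalgebra
$C^*(\sigma_j\otimes\mathsf S)$ of $C^*(\sigma_j)\otimes C(\mathbb T)$. It is
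contained in the restriction of an irreducible representation of the larger
algebra \cite[2.10.2]{Di}. That representation is the tensor product of an
irreducible representation $\rho_j$ of $C^*(\sigma_j)$ and evaluation at a point
$\zeta_j\in\mathbb T$. Since $\rho_j$ does not annihilate the compact operator
$\sigma_j^k$, it is equivalent to the identity representation \cite[4.1.10]{Di}.
So $\rho(T_0)$ is a summand of the irreducible operator $\zeta_j\sigma_j$.
Therefore $\zeta_1\sigma_1\cong\zeta_2\sigma_2$, which is (II).
\end{proof}

\begin{corollary}
If $G=\{I\}$, the condition on the summands in \textup{(II)} holds if and only if
\eqref{eq:criterion} is solvable.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:commutant}(i), the condition reads $W^\tp\cong\mu W$ for some
$\mu\in\Lambda$. Both $W$ and $W^\tp\cong W_{A',P'}$ are reduced, so $1$ is the
only unimodular eigenvalue of either adjoint. Hence $\mu=1$. By
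Lemma~\ref{lem:transpose}(ii) there is exactly one admissible matrix, and it
equals its transpose. The converse is clear.
\end{proof}

The next proposition completes the proof of Theorem~C.

\begin{proposition}
Let $W$ be the operator of Example~\ref{ex:four}, and let
$V=C_\Theta\tau_{-d''}$ with $\Theta$ resonant. Then $W\otimes V$ is complex
symmetric but has no Gaussian conjugation.
\end{proposition}

\begin{proof}
Since $W\cong W^\tp$, condition (II) holds with $\mu=1$. Suppose $C$ is a
Gaussian conjugation for $W\otimes V$. Its kernel $(CK_w)(z)$ is symmetric in $z$
and $w$. By Lemma~\ref{lem:q}, at $w'=0$ the kernel is $q(z')$ times a function
of $(z'',w'')$. So the exponent has no term coupling $z'$ to $z''$ or $w''$, and
by symmetry the same is true of $w'$. Thus
\[
(CK_w)(z)=\|q\|^{-1}q(z')q(w')e^{z'^\tp Rw'}\,k(z'',w''),\qquad R=R^\tp,
\]
for some function $k$. Taking $w=0$ gives $\|k(\cdot,0)\|=1$. Taking $w''=0$ then
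shows that $J_R$ is isometric. Comparing the terms bilinear in $z'$ and $w'$ in
the exponents of $C(W\otimes V)^*K_w=(W\otimes V)CK_w$ gives $RA=A^\tp R$. So $R$
is symmetric and admissible, contrary to Example~\ref{ex:four}.
\end{proof}

\begin{example}
Condition (II) does not even imply $W\cong W^\tp$. The matrix
\[
M=\frac1{10}\begin{pmatrix}1&0&0\\4&3&0\\0&2&5\end{pmatrix}
\]
is not unitarily equivalent to $M^\tp$ (an example of George and Ikramov; see
\cite[Section~1]{GT}). Let $A=M\oplus(-M^\tp)$ and $B=A\oplus(-1)$. As the
eigenvalues of $M$ are positive, $A\not\cong A^\tp$. So $C_A\not\cong C_A^\tp$ by
Lemma~\ref{lem:transpose}(ii). However, $-C_{-1}\cong C_{-1}$ on $\F_1$.
Splitting $\F_7$ by parity in the variables of the second block therefore gives
$C_B\cong C_{M\oplus M^\tp\oplus(-1)}$. This operator is complex symmetric,
because its matrix is unitarily equivalent to a symmetric one.
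\end{example}

We turn to composition operators whose matrix may be singular. By \cite{CMS},
$C_\Phi$ is compact exactly when $\|B\|<1$. For $d=0$, the sufficiency in the
next theorem is an observation of Noor \cite{No}.

\begin{theorem}\label{thm:D}
Let $\Phi(z)=Bz+d$ with $\|B\|<1$, and let $p$ be its fixed point. Then $C_\Phi$
is complex symmetric if and only if there is a conjugation $c$ on $\C^N$ with
$cB^*c=B$ and $cp=p$.
\end{theorem}

\begin{proof}
In an orthonormal basis fixed by $c$, the matrix $B$ is symmetric and $p$ is
real. By \eqref{eq:weyl}, $C_\Phi\cong W_{B,P}$ with $P=-\ell_p$, and $R=-I$
satisfies \eqref{eq:adm}. The proof of Lemma~\ref{lem:transpose}(i) does not use
the invertibility of $A$, so $C_\Phi$ is complex symmetric.

Conversely, let $C$ be a conjugation for $T=C_\Phi$. In this proof $w$ denotes a
word in two noncommuting letters.

\medskip
\noindent\emph{Step 1.}
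We have $T^*K_z=K_{\Phi(z)}$ and $TK_z=e^{\ip dz}K_{B^*z}$. Let $\Sigma$ be the
set of pairs $(z,z')$ with $CK_z\in\C K_{z'}$. Since $T^*K_p=K_p$ and
$\ker(T-I)=\C K_0$, it contains $(p,0)$ and $(0,p)$. It is invariant under
$(z,z')\mapsto(\Phi(z),B^*z')$ and $(z,z')\mapsto(B^*z,\Phi(z'))$. Hence every
pair $(w(B,B^*)p,\,-w(B^*,B)p)$ is a difference of two elements of $\Sigma$.

The ratio
\[
\frac{\ip{K_{y_1}}{K_{x_1}}\ip{K_{y_2}}{K_{x_2}}}
{\ip{K_{y_1}}{K_{x_2}}\ip{K_{y_2}}{K_{x_1}}}=e^{\ip{x_1-x_2}{y_1-y_2}}
\]
is unchanged when the four vectors are rescaled, and is conjugated when $C$ is
applied to them. Therefore
\[
\delta(w):=\ip{w(B,B^*)p}{p}-\overline{\ip{w(B^*,B)p}{p}}\in2\pi i\mathbb Z .
\]
As $\|B\|<1$, we get $\delta(w)=0$ for all long words. Now $\delta(w)$ is a
linear function of $w(\mathbf B,\mathbf B^*)$, where $\mathbf B=B\oplus B^\tp$.
For every $k_0$, the matrix $\mathbf B$ is a linear combination of the matrices
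$\mathbf B(\mathbf B^*\mathbf B)^k$, $k\ge k_0$. So $\delta(w)=0$ for every
nonempty word, and trivially for the empty one. Consequently
$w(B,B^*)p\mapsto w(B^*,B)p$ extends to a conjugation of the required kind on the
reducing subspace of $B$ generated by $p$.

\medskip
\noindent\emph{Step 2.}
Let $E_+\ni p$ be a maximal reducing subspace of $B$ that carries such a
conjugation, and suppose $E_-=E_+^\perp\ne0$. Then $B_-=B|_{E_-}$ has no complex
symmetric summand; in particular $B_-\ne0$. We have $T=T_+\otimes C_{B_-}$, where
the composition operator $T_+$ has a conjugation $C_+$ by the first part of the
proof. Thus $T\cong T_+\oplus T_-$ with $T_-=T_+\otimes(C_{B_-}|_{1^\perp})$. A
compact operator is a direct sum of irreducible operators, the nonzero ones
having finite multiplicity \cite[Section~1.4]{Ar}. By Lemma~\ref{lem:mult}(ii),
$T_-$ has a conjugation $C_-$.

The operators $T_+^*T_+$ and $T_+T_+^*$ are weighted composition operators with
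strictly contractive affine symbols. Once the fixed point is moved to the origin
by \eqref{eq:weyl}, self-adjointness forces the weight to be constant. So in both
cases the eigenspace of the largest eigenvalue is spanned by a kernel function.
Let $k$ and $k'=C_+k$ span these two eigenspaces.

Let $\beta\cong B_-^\tp$ be the restriction of $C_{B_-}$ to linear functions, and
let $Y$ and $Y'$ be the top eigenspaces of $\beta^*\beta$ and $\beta\beta^*$.
Since $0<\|B_-\|<1$, the top eigenspaces of $T_-^*T_-$ and $T_-T_-^*$ are
$k\otimes Y$ and $k'\otimes Y'$. The conjugation $C_-$ exchanges them.

Consider the pairs $(y,y')$ of linear functions such that
$C_-(e\otimes y)=C_+e\otimes y'$ for some $e\in\{k,k'\}$. Nonzero pairs exist,
and $(y',y)$ is such a pair whenever $(y,y')$ is. For two pairs $(y_j,y_j')$ with
vectors $e_j$, the relations $C_\pm T_\pm C_\pm=T_\pm^*$ give
\[
\ip{w(T_+,T_+^*)e_1}{e_2}\,
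\Bigl(\ip{w(\beta,\beta^*)y_1}{y_2}-\overline{\ip{w(\beta^*,\beta)y_1'}{y_2'}}\Bigr)=0 .
\]
The first factor is a nonzero multiple of an inner product of two kernel
functions, so it does not vanish. Hence
$w(\beta,\beta^*)y\mapsto w(\beta^*,\beta)y'$ defines a conjugation for the
restriction of $\beta$ to a nonzero reducing subspace. So $B_-$ has a complex
symmetric summand, a contradiction.
\end{proof}

\begin{remark}\label{rem:singular}
For general weights, Theorem~\ref{thm:C} fails without injectivity, even for
operators of infinite rank. For $0<|a|<1$, the operator
$f\mapsto(1+z_1z_2)f(az_1,0)$ on $\F_2$ is the direct sum of zero and of its
restrictions to the planes $\operatorname{span}\{z_1^k,z_1^{k+1}z_2\}$. Every
$2\times2$ matrix is unitarily equivalent to a symmetric one \cite{GT}. So this
compact operator is complex symmetric, although its weight has zeros.
\end{remark}

\end{document}
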